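\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Ln}{\mathcal{L}^N}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\Large\bf Relaxation in the Space of Functions of Bounded Hessian\\[1mm] without a Bound on the Approximating Hessians}
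\vspace{.4cm}\\
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We relax $F[u]=\int_\Om f(x,\nabla^2u)\,dx$, for $u:\Om\subset\R^N\to\R^d$, along sequences which need not be bounded in $W^{2,1}$. The integrand $f\ge0$ has linear growth and a relative modulus of continuity in $x$, and it need not be coercive. On every bounded open set, the relaxation in $BH$ with respect to the Besov topology $B^s_{1,1}$, $1\le s<2$, is
\[
\int_\Om \cQ_2f(x,\nabla^2u)\,dx+\int_\Om(\cQ_2f)^\infty\Big(x,\frac{dD^2_su}{d|D^2_su|}\Big)\,d|D^2_su| .
\]
If $N=2$ and $d\le2$, convergence in distributions is enough. If $\cQ_2f$ has a strong recession function, it is also enough for $N=2$ and all $d$, and for all $N$ under a constant rank condition. For $N\ge3$, $d\ge2$ and $s<1$ the relaxation need not be an integral functional. Apart from the case $N=2$, $d\le 2$, the results are proved for derivatives of every order. We also show that the formula can fail for the relaxation along bounded sequences, and we find the formula which holds there.

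\medskip
\noindent\textit{Mathematics Subject Classification:} 49J45, 42B30\\
\noindent\textit{Keywords: Bounded Hessian, quasiconvexity, noncoercive integrands, relaxation.}
\end{abstract}

\section{Introduction}

Energies which grow linearly in the second derivatives occur in the plasticity of plates and in image reconstruction, and they are usually studied in the space $BH$ of Demengel \cite{D84}. Such an energy need not control the whole Hessian. Sequences of bounded energy can then be unbounded in $W^{2,1}$, and one needs a relaxation formula which applies to them.

Let $\Om\subset\R^N$ be bounded and open, let $f\ge0$ be continuous and of linear growth, and set
\[
F[u]:=\int_\Om f(x,\nabla^2u)\,dx,\qquad u\in W^{2,1}(\Om;\R^d).
\]
The expected relaxed energy of $u\in BH(\Om;\R^d)$ is
\[
\cG[u]:=\int_\Om \cQ_2f(x,\nabla^2u)\,dx+\int_\Om(\cQ_2f)^\infty\Big(x,\frac{dD^2_su}{d|D^2_su|}\Big)\,d|D^2_su| .
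\]
Here $\cQ_2f$ is the 2-quasiconvex envelope and $g^\infty(H):=\limsup_{t\to\infty}g(tH)/t$. Theorem 4.1 of Hagerty \cite{H18} states, for Lipschitz $\Om$, that $\cG$ is the relaxation $\cF_b$ of $F$ along sequences which converge in $L^1$ and are \emph{bounded in} $W^{2,1}$. The first order theorem of Ambrosio and Dal Maso \cite{ADM92} needs neither such a bound nor coercivity. In this paper we study how far the bound can be removed at higher order. We assume the relative continuity condition (H2$'$) of Section 2, which is void if $f$ does not depend on $x$. For second derivatives the results are as follows.

\begin{enumerate}
\item For every $f$, $N$ and $d$, the bound can be replaced by convergence in $B^1_{1,1,\mathrm{loc}}$, or in $W^{s,1}_{\mathrm{loc}}$ for any $s\in(1,2)$ (Theorem \ref{main1}). The exponent $1$ is optimal. If $N\ge3$ and $d\ge2$, then below it the relaxation need not be an integral functional (Theorem \ref{nonlocal}).
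\item If $N=2$ and $d\le2$, the bound can be deleted for every $f$, and $L^1$ convergence can be weakened to convergence in distributions. If $\cQ_2f(x,tH)/t$ has a limit as $t\to\infty$, the same holds for $N=2$ and all $d$, and for all $N$ under a constant rank condition (Theorem \ref{main2}). Thus, for $d=2$ and $N\geq2$, the $L^1$ relaxation equals $\cG$ for every $f$ if and only if $N=2$. Among integrands for which the limit exists, this dichotomy holds for every $d\ge2$.
\item Without coercivity the bound can change the answer. Example \ref{exbounded} has $\cF_b\ne\cG$, so the statement in \cite{H18} needs a further hypothesis, such as coercivity or 2-quasiconvexity of $f$. Corollary \ref{bounded} computes $\cF_b$ under the hypotheses on $f$ made in \cite{H18}, on any bounded open set.
\end{enumerate}

We do not settle three borderline cases. We prove the formula under $W^{1,1}$ convergence only when $f$ satisfies one of the conditions (H3), (H4) below. In the plane, we do not know whether the existence of the limit is needed when $d\ge3$ or when the order exceeds two. For scalar $u$ and second derivatives, the $L^1$ formula holds if $N=2$ and fails if $N\ge5$, and we leave $N=3,4$ open.

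Arroyo-Rabasa, De Philippis and Rindler \cite{ADPR20} treat general constant rank constraints, along weakly-$*$ convergent and hence bounded sequences. Higher order integrals under convergence in $W^{k-1,1}$ are studied by Amar and De Cicco \cite{AdC94} and by Fonseca, Leoni, Mal\'y and Paroni \cite{FLMP02}. To our knowledge, their results for $k\ge2$ require either coercivity or a stronger convexity condition than $k$-quasiconvexity. For first order results with degenerate coercivity see \cite{FL01,RS18}. Conditions like (H2$'$) are used in \cite{FL01,FLMP02}.

The usual cut-off argument is not available here, since $f(x,H)$ does not control $f(x,tH)$ for $0<t<1$. We instead cut each dyadic frequency over a layer as thick as its wavelength, as in the trace theory of $W^{k,1}$ (see \cite{MR15}). The lower bound then follows by the blow-up method of Fonseca and M\"uller \cite{FM93}. To reach convergence in distributions, we show that quasiconvexity itself forces a weak form of coercivity, in a Hardy space $H^p$ with $p<1$. This step combines the repeated translations behind the theorem of Kirchheim and Kristensen \cite{KK16} with the maximal function of Fefferman and Stein \cite{FS72}. The passage from one-sided to two-sided bounds is in the spirit of Burkholder \cite{B75}.

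Section 2 fixes the notation and proves the cut-off estimate. Section 3 proves the compactness result, and Section 4 the relaxation theorems. Section 5 contains the counterexamples.

\section{Preliminaries}

Fix integers $N\ge2$, $d\ge1$, $k\ge2$ and a bounded open set $\Om\subset\R^N$. We write $Q:=(-\frac12,\frac12)^N$ and $B_t:=B(0,t)$. Let $X$ be the space of symmetric $k$-linear maps from $(\R^N)^k$ to $\R^d$. It is spanned by the closed cone
\[
\Lambda:=\{a\otimes\xi^{\otimes k}: a\in\R^d,\ \xi\in\R^N\}.
\]
The space $BV^k(\Om;\R^d)$ consists of those $u\in W^{k-1,1}(\Om;\R^d)$ for which $D^ku=\nabla^ku\,\Ln+D^k_su$ is a finite measure. Thus $BV^2=BH$. The polar $dD_s^ku/d|D^k_su|$ belongs to $\Lambda$ at $|D^k_su|$ almost every point (\cite{A93}; \cite{DPR16}, Theorem 1.6).

For a continuous $h:X\to\R$ let
\[
\cQ_kh(H):=\inf\Big\{\int_Qh(H+\nabla^k\varphi)\,dx:\varphi\in C_c^\infty(Q;\R^d)\Big\}.
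\]
We call $h$ \emph{quasiconvex} (short for $k$-quasiconvex) if $\cQ_kh=h$. The following facts are standard; see \cite{BCO81}, \cite{FM99} and Section 2 of \cite{H18}. If $0\le h\le C(1+|\cdot|)$, then $\cQ_kh$ is quasiconvex and Lipschitz, with a constant depending only on $C,N,d,k$. A quasiconvex function satisfies Jensen's inequality for smooth test functions which are periodic with respect to any lattice, and it is convex in the directions of $\Lambda$. Hence, if $h$ is Lipschitz and quasiconvex and $R\in\Lambda$, then $h(tR)/t\to h^\infty(R)$ as $t\to\infty$, and
\begin{equation}\label{mono}
s\mapsto h(y+sR)-s\,h^\infty(R)\quad\text{is nonincreasing for every }y\in X.
\end{equation}

Let $f:\Om\times X\to[0,\infty)$ be continuous. Below, $\omega$ is nondecreasing with $\omega(0^+)=0$, and the inequalities are required for all $x,x'\in\Om$ and $H\in X$.
\begin{itemize}
\item[(H1)] Linear growth: $f(x,H)\le C(1+|H|)$.
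\item[(H2)] Modulus of continuity: $|f(x,H)-f(x',H)|\le\omega(|x-x'|)(1+|H|)$.
\item[(H2$'$)] Relative modulus of continuity: $|f(x,H)-f(x',H)|\le\omega(|x-x'|)(1+f(x,H))$.
\end{itemize}
The first two are the hypotheses of \cite{H18}. For coercive $f$, (H2) and (H2$'$) are equivalent. Along unbounded sequences (H2) is too weak (Example \ref{exH2}). Under (H1) and (H2$'$), $\cQ_kf$ also satisfies (H2$'$), so $\cQ_kf$ and $(\cQ_kf)^\infty$ are continuous. Some results use one of the following further conditions.
\begin{itemize}
\item[(H3)] For every $x\in\Om$, one of the following holds for $g:=\cQ_kf(x,\cdot)$.
\begin{itemize}
\item[(a)] $N=k=2$ and $d\le2$.
\item[(b)] $N=2$, and $\lim_{t\to\infty}g(tH)/t$ exists for all $H\in X$.
\item[(c)] This limit exists for all $H\in X$, and the space of those $a\in\R^d$ for which $g$ is bounded on the line $\R(a\otimes\xi^{\otimes k})$ has a dimension independent of $\xi\neq0$.
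\item[(d)] $g(H)\ge|\mathcal AH|-C$ for a linear map $\mathcal A$ which has no zero in $\Lambda\setminus\{0\}$.
\end{itemize}
\item[(H4)] $f(x,tH)\le C(1+f(x,H))$ for all $t\in[0,1]$.
\end{itemize}
Condition (H4) passes to $\cQ_kf$, and so does the inequality in (d) if $f$ satisfies it. The limit in (b) and (c) exists, for instance, if $|f-f_0|\le C(1+f^{\alpha})$ with $0\le\alpha<1$ and $f_0\ge0$ continuous and positively 1-homogeneous in $H$. Indeed, $f$ then lies between $(1\pm\eps)f_0\pm C_\eps$, and $\cQ_kf_0$ is homogeneous.

For a Schwartz function $K$ and $j\in\mathbb Z$ we write $K_j:=2^{jN}K(2^j\cdot)$. Fix a real, even Schwartz function $\Phi$ whose Fourier transform equals $1$ on $B_1$ and vanishes outside $B_2$. Set $S_jv:=\Phi_j*v$, $\Delta_j:=S_j-S_{j-1}$ and
\[
\|v\|_{B^s_{1,1}}:=\|S_0v\|_{1}+\sum_{j\ge1}2^{js}\|\Delta_jv\|_{1}.
\]
For noninteger $s>0$ this is an equivalent norm on $W^{s,1}$. Convergence in $B^s_{1,1,\mathrm{loc}}$ means convergence in this norm after multiplication by any $\zeta\in C_c^\infty(\Om)$. Since $\|\Delta_jv\|_1\le C2^{-jk}|D^kv|(\R^N)$, a sequence which is bounded in $W^{k,1}$ and converges in $L^1$ converges in $B^s_{1,1,\mathrm{loc}}$ for every $s<k$.

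A noncoercive integrand may ignore part of $\nabla^ku$, and we now remove that part. For a subspace $Z\subset X$, let $\Pi$ be the orthogonal projection onto $W:=Z^\perp$. We call $h$ \emph{$Z$-invariant} if $h=h\circ\Pi$.

\begin{lem}\label{Zg}
Let $g\ge0$ be Lipschitz and quasiconvex. There are a subspace $Z=Z_g$ and $c>0$ such that $g$ is $Z$-invariant and
\begin{equation}\label{grow}
g^\infty(Y)+g^\infty(-Y)\ge c|Y|\qquad\text{for all }Y\in\overline{\Pi\Lambda}.
\end{equation}
In particular, $R\in\Lambda$ belongs to $Z_g$ if and only if $g$ is bounded on $\R R$.
\end{lem}

\begin{proof}
Let $\|H\|_g$ be the infimum of $\sum_i(g^\infty(R_i)+g^\infty(-R_i))$ over all finite decompositions $H=\sum_iR_i$ with $R_i\in\Lambda$. This is a seminorm, and we let $Z_g$ be its kernel. By \eqref{mono} and $g^\infty\ge0$ we have $|g(y+H)-g(y)|\le\|H\|_g$, which gives the invariance. For $R\in\Lambda$ we have $g^\infty(R)+g^\infty(-R)\ge\|R\|_g\ge c|\Pi R|$. Now \eqref{grow} follows by invariance and continuity.
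\end{proof}

\begin{df}
A subspace $Z$ is \emph{regular} if there are homogeneous polynomials $b$ and $\BB$ of the same even degree $m\ge2$, with values in $\R$ and in the symmetric maps of $W$, with the following properties. We have $b>0$ on $\R^N\setminus\{0\}$, and for $\xi$ in an open dense set, $\PP(\xi):=\BB(\xi)/b(\xi)$ is the orthogonal projection onto $E(\xi):=\Pi(\R^d\otimes\xi^{\otimes k})$.
\end{df}

By continuity, $\PP(\xi)$ is then an orthogonal projection with range in $\overline{\Pi\Lambda}$ for every $\xi\ne0$. The first case of the next lemma is the algebraic device used by Rai\c t\u a \cite{R19}.

\begin{lem}\label{regular}
A subspace $Z$ is regular if $\dim E(\xi)$ is independent of $\xi\ne0$, and also if $N=2$. In particular $Z=\{0\}$ is regular.
\end{lem}

\begin{proof}
We may assume $W\ne\{0\}$. Let $M(\xi)a:=\Pi(a\otimes\xi^{\otimes k})$, let $S:=MM^T$, and let $\rho$ be the maximal rank of $M(\xi)$. Write $\det(t+S(\xi))=t^{\dim W-\rho}\chi_\xi(t)$, and set $b(\xi):=\chi_\xi(0)$ and $\BB(\xi):=b(\xi)I-\chi_\xi(-S(\xi))$. These are homogeneous polynomials of degree $2k\rho$. Diagonalizing $S(\xi)$ shows that $b\ge0$, that $b(\xi)>0$ exactly where the rank is $\rho$, and that $\BB/b$ is the required projection there. This settles the first case.

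If $N=2$, each line of zeros of $b$ corresponds to a real linear factor of even multiplicity. Since $|\BB|\le Cb$ everywhere, this factor divides $\BB$ with at least the same multiplicity. We cancel all such factors and multiply both polynomials by $|\xi|^2$.
\end{proof}

For the rest of this section $Z$ is regular, and $\cB:=\BB(-i\nabla)$. This is a real differential operator of order $m$. A \emph{field} is a compactly supported $W$-valued distribution $U$ on $\R^N$ with $\PP\widehat U=\widehat U$ away from the origin. If $v$ has compact support, then $\Pi D^kv$ and $\cB v$ are fields of mean zero. Translates and dilates of fields are fields.

\begin{lem}\label{jensen}
Let $h$ be Lipschitz, quasiconvex and $Z$-invariant, and let $V\in L^1$ be a field of mean zero. Then $\int_{\R^N}(h(A+V)-h(A))\,dx\ge0$ for all $A\in X$.
\end{lem}

\begin{proof}
After mollifying and rescaling, we may assume that $V$ is smooth and supported in $(0,2\pi)^N$. Its Fourier series converges uniformly. It is therefore enough to prove Jensen's inequality for a real finite sum $\sum_{z\ne0}c_ze^{iz\cdot x}$ with $c_z=\PP(z)c_z$. Choose a matrix $\Xi$ near the identity such that $\PP(\Xi z)$ has range $E(\Xi z)$ for each $z$ in the sum. Then $\sum\PP(\Xi z)c_ze^{i\Xi z\cdot x}=\Pi\nabla^kv$ for a smooth real periodic $v$. By a change of variables, the mean of $h(A+\sum\PP(\Xi z)c_ze^{iz\cdot x})$ over $(0,2\pi)^N$ is at least $h(A)$. Let $\Xi\to I$.
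\end{proof}

For a field $U$, define Schwartz functions $w_j$ by $\widehat w_j:=\widehat{\Delta_jU}/b$. Then $\cB w_j=\Delta_jU$. Set
\[
T_jU:=\sum_{|\alpha|\le m}2^{j(m-|\alpha|)}|\partial^\alpha w_j|=\sum_{|\alpha|\le m}|K^\alpha_j*U|,\qquad [U]_{J,D}:=\sum_{j>J}2^{-j}\int_DT_jU\,dx .
\]
Here $K^\alpha$ is the Schwartz function with Fourier transform $(i\xi)^\alpha(\widehat\Phi(\xi)-\widehat\Phi(2\xi))/b(\xi)$. The second expression defines $T_j$ on all tempered distributions. We have $\|T_jU\|_1\le C\|U\|_1$, and $\|T_j\Pi D^kv\|_1\le C2^{jk}\|\Delta_jv\|_1$.

\begin{lem}\label{cut}
Let $U\in L^1$ be a field, let $J\ge0$, and let $\psi\ge0$ be Lipschitz with compact support. Let $D$ contain the open $2^{-J}$-neighborhood of $\{\psi>0\}$, and put $E_s:=\{\psi>s\}$. For almost every $s>0$ there is $\varphi_s$ with compact support in $D$ and $\|\varphi_s\|_1\le[U]_{J,D}$, such that $V_s:=\cB\varphi_s\in L^1$ and
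\begin{equation}\label{cut1}
V_s=U-S_JU\ \text{ in }E_s,\qquad\int_{\R^N\setminus E_s}|V_s|\le\beta(s),\qquad\int_0^\infty\beta(s)\,ds\le C\Lip(\psi)[U]_{J,D},
\end{equation}
for a measurable function $\beta$. Moreover, for $h$ and $A$ as in Lemma \ref{jensen},
\begin{equation}\label{cut2}
\int\psi\,h(A+U-S_JU)\,dx\ge h(A)\int\psi\,dx-C\Lip(h)\Lip(\psi)[U]_{J,D}.
\end{equation}
\end{lem}

\begin{proof}
Let $E_s^j$ be the open $2^{-j}$-neighborhood of $E_s$. Take $\eta_j\in C_c^\infty(E^j_s;[0,1])$ with $\eta_j=1$ on $E_s$ and $|\partial^\alpha\eta_j|\le C2^{j|\alpha|}$ for $|\alpha|\le m$. Put $\varphi_s:=\sum_{j>J}\eta_jw_j$. The bound on $\|\varphi_s\|_1$ follows from $|w_j|\le2^{-jm}T_jU$.

In $E_s$ we have $\cB(\eta_jw_j)=\Delta_jU$, and $\sum_{j>J}\Delta_jU=U-S_JU$ in $L^1$. Outside $E_s$ the Leibniz rule gives $|\cB(\eta_jw_j)|\le C1_{E^j_s}T_jU$. So we may take
\[
\beta(s):=C\sum_{j>J}\int_{E_s^j\setminus E_s}T_jU\,dx .
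\]
If $x\in E^j_s\setminus E_s$, then $x\in D$ and $\psi(x)\le s\le\psi(x)+2^{-j}\Lip(\psi)$. Fubini's theorem gives the bound on $\int\beta$, and in particular $\beta<\infty$ almost everywhere. Finally, Lemma \ref{jensen} applied to $V_s$ gives
\[
\int_{E_s}h(A+U-S_JU)\,dx\ge h(A)|E_s|-\Lip(h)\beta(s).
\]
Integration in $s$ yields \eqref{cut2}.
\end{proof}

\section{Compactness Result}

In this section $g\ge0$ is quasiconvex and $L$-Lipschitz, and satisfies one of (a)--(d) in (H3). We take $Z:=Z_g$ in cases (a)--(c), and $Z:=\{0\}$ in case (d). This subspace is regular by Lemmas \ref{Zg} and \ref{regular}. We assume $W\ne\{0\}$, since otherwise every field vanishes. Our aim is to bound $T_jU$ in terms of $\int g(U)$.

The difficulty is that $g$ need not lie above any useful affine function. We will use quasiconvex minorants which are only asymptotically linear. Let $\lambda_n\to\infty$ be such that
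\begin{equation}\label{gn}
g_n:=g(\lambda_n\,\cdot)/\lambda_n\to G\quad\text{locally uniformly}.
\end{equation}
Every sequence tending to infinity has such a subsequence. The limit $G$ is quasiconvex, and $G=G^\infty=g^\infty$ on $\Lambda$. Write $\langle y\rangle:=1+|y|^{1/2}$.

\begin{df}\label{defH}
The class $\cH$ consists of the locally uniform limits of sequences $\{h_n\}$ of $L$-Lipschitz, $Z$-invariant, quasiconvex functions which satisfy $h_n\le g_n+\eps_n\langle\cdot\rangle$ on $X$ for some $\eps_n\to0$.
\end{df}

Clearly $G\in\cH$, and $h\le G$ for all $h\in\cH$. We will use the following elementary observation.
\begin{itemize}
\item[$(*)$] If functions $e_n$ on $X$ are uniformly bounded above and converge locally uniformly to a nonpositive function, then $e_n\le\eps_n\langle\cdot\rangle$ for some $\eps_n\to0$.
\end{itemize}
For a probability measure $\pi$ on $X$ with finite first moment, put
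\[
h^\pi(y):=\int\big(h(y+Y)-h(Y)\big)\,d\pi(Y).
\]

\begin{lem}\label{average}
Let $h\in\cH$. Suppose that $h^{\pi_i}\le h+C$ with $C$ independent of $i$, and that $h^{\pi_i}\to h'\le h$ locally uniformly. Then $h'\in\cH$.
\end{lem}

\begin{proof}
By $(*)$ we have $h^{\pi_i}\le h+\delta_i\langle\cdot\rangle$ with $0\le\delta_i\to0$. Let $h_n\to h$ be as in Definition \ref{defH}, and fix $i$. The functions $h_n^{\pi_i}$ are $L$-Lipschitz, $Z$-invariant and quasiconvex, and they converge to $h^{\pi_i}$. Also $h_n^{\pi_i}-h_n$ is bounded uniformly in $n$. Apply $(*)$ to $h_n^{\pi_i}-h_n-\delta_i\langle\cdot\rangle$. We find an increasing sequence $n_i$ such that, for $n\ge n_i$,
\[
h_n^{\pi_i}\le g_n+(\delta_i+1/i)\langle\cdot\rangle\ \text{ on }X,\qquad|h_n^{\pi_i}(y)-h^{\pi_i}(y)|\le1/i\ \text{ for }|y|\le i .
\]
The sequence equal to $h_n^{\pi_i}$ for $n_i\le n<n_{i+1}$ shows that $h'\in\cH$.
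\end{proof}

\begin{lem}\label{convex}
Let $h\in\cH$ be convex with $h(0)=0$. Then every linear $\ell\le h$ belongs to $\cH$.
\end{lem}

\begin{proof}
Put $\bar h:=h-\ell\ge0$, and consider the convex cone $\mathcal C:=\{\bar h^\infty=0\}$. Suppose that $Y\in\mathcal C$ and $-Y\notin\mathcal C$. Then $\bar h(sY)=0$ for $s\ge0$, and $h(\cdot+sY)-h(sY)$ decreases, as $s\to\infty$, to a convex $h'$ with $\ell\le h'\le h$. Lemma \ref{average}, with Dirac masses, gives $h'\in\cH$. The function $h'-\ell$ is invariant along $Y$ and along every direction of invariance of $\bar h$. After finitely many such replacements we may assume that $\mathcal C$ is a subspace. Then $\bar h$ is invariant along $\mathcal C$, so we work in $\mathcal C^\perp$. There $\bar h(y)\ge c|y|-C$. If $\mathcal C^\perp=\{0\}$, then $h=\ell$.

Otherwise, for $t\ge1$ let $\pi_t$ be the probability measure on $\mathcal C^\perp$ with density proportional to $e^{-\bar h/t}$. We have $\int\nabla\bar h\,d\pi_t=0$, and the gradient of the density has $L^1$ norm at most $C/t$. Hence $\bar h^{\pi_t}$ and its gradient vanish at $0$, and $|\nabla^2\bar h^{\pi_t}|\le C/t$. Therefore
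\[
|\bar h^{\pi_t}(y)|\le C|y|^2/t .
\]
It follows that $h^{\pi_t}\to\ell$, and that $\bar h^{\pi_t}(y)\le\bar h(y)+C$ for $|y|\le c_1t$, if $c_1>0$ is small.

Now let $|y|>c_1t$, and put $e(Y):=\bar h(y+Y)-\bar h(y)-\bar h(Y)$. We always have $e(Y)\le\bar h^\infty(Y)-\bar h(Y)$. The right hand side is nonnegative and $o(|Y|)$ at infinity, so its $\pi_t$-integral is $o(t)$. Next, $\bar h(y-c_1ty/|y|)\le\bar h(y)$ by convexity. Hence there are $c_2,c_3>0$ such that, for large $t$, $e\le-c_3t$ on the ball of radius $c_2t$ about $-c_1ty/|y|$. The $\pi_t$-measure of this ball is bounded below. So $\bar h^{\pi_t}(y)-\bar h(y)=\int e\,d\pi_t\le0$ for large $t$, uniformly in $y$. Lemma \ref{average} now applies.
\end{proof}

\begin{lem}\label{elliptic}
The linear elements of $\cH$ have no common zero in $\overline{\Pi\Lambda}\setminus\{0\}$.
\end{lem}

\begin{proof}
In case (d) the components of $\mathcal A$ belong to $\cH$. In the other cases we claim that, for $R$ in a dense subset of $\Lambda$, there is a linear $\ell_R\in\cH$ with $\ell_R(R)=g^\infty(R)$. This suffices. Indeed, let $0\ne Y\in\overline{\Pi\Lambda}$. By \eqref{grow} we may assume $g^\infty(Y)>0$, after changing the sign of $Y$. Then $\ell_R(Y)\ge g^\infty(Y)-2L|\Pi R-Y|>0$ for suitable $R$.

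\underline{Step 1: Cases (b) and (c)}. Here $G=g^\infty$ is positively 1-homogeneous, and we use the idea of \cite{KK16}. Let $h\in\cH$ be homogeneous and let $Y\in\Lambda$. By \eqref{mono}, $h(\cdot+sY)-h(sY)$ decreases to a function $h'\le h$ as $s\to\infty$. By Lemma \ref{average}, $h'\in\cH$. The function $h'$ is homogeneous, and $h'(y+sY)=h'(y)+sh(Y)$ for all $y\in X$ and $s\in\R$. Every identity of this form which holds for $h$ holds for $h'$ too. Start from $G$, and repeat this operation along a basis of $X$ which lies in $\Lambda$ and begins with a given $R\neq0$. The result is the required $\ell_R$.

\underline{Step 2: Case (a)}. Let $R=a\otimes\xi\otimes\xi\ne0$, where $(a,\xi)$ is a point of differentiability of the locally Lipschitz function $(a,\xi)\mapsto g^\infty(a\otimes\xi\otimes\xi)$. Such $R$ are dense in $\Lambda$. As in Step 1,
\[
h:=\lim_{s\to\infty}\big(G(\cdot+sR)-sg^\infty(R)\big)
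\]
belongs to $\cH$, and $h(sR)=sg^\infty(R)$ for all $s\in\R$. By Lemma \ref{convex} it is enough to show that $h$ is convex, since any $\ell_R\in\partial h(0)$ will then do.

For $a'\in\R^d$ and $\xi'\in\R^2$ write
\[
R(t):=(a+ta')\otimes(\xi+t\xi')^{\otimes2}=R+tY+O(t^2),\qquad g^\infty(R(t))=g^\infty(R)+t\gamma+o(t).
\]
Both $Y$ and $\gamma$ are linear in $(a',\xi')$. By \eqref{mono},
\[
G\big(y+s'R+sR(1/s)\big)\le G(y+s'R)+s\,g^\infty(R(1/s)).
\]
Subtract $(s+s')g^\infty(R)$, and let first $s$ and then $s'$ tend to infinity. We obtain $h(y+Y)\le h(y)+\gamma$. Changing the sign of $(a',\xi')$ gives equality. Thus $h$ is convex in all directions of $\Lambda+\mathsf T$, where $\mathsf T$ is the space of all such $Y$.

In an orthonormal frame whose first vector is parallel to $\xi$, we have $\mathsf T=\{H:H_{22}=0,\ H_{12}\in\R a\}$. If $H_{12}=\alpha a+\alpha' H_{22}$ with $\alpha,\alpha'\in\R$, then $H-H_{22}\otimes(\alpha',1)^{\otimes2}\in\mathsf T$. Since $d\le2$, such $H$ are dense in $X$. Hence $h$ is convex.
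\end{proof}

We next recall some facts on Hardy spaces. Fix
\[
p:=\frac{2N}{2N+1}<q<1,
\]
so that $p>N/(N+1)$ and $N(1/p-1)=1/2$. For a large fixed integer $l$, the grand maximal function of $V$ is
\[
V^*(x):=\sup\big\{|t^{-N}\phi(\cdot/t)*V(x)|:\ t>0,\ \phi\text{ Schwartz},\ |\partial^\alpha\phi|\le(1+|\cdot|)^{-N-l}\text{ for }|\alpha|\le l\big\}.
\]
The following properties are in \cite{S93}, Chapter III, Sections 1, 2.1 and 3.
\begin{itemize}
\item[(M1)] $|V|\le CV^*$ and $\|V^*\|_2\le C\|V\|_2$. For a Schwartz function $K$, $|K_j*V(y)|\le C_KV^*(x)$ whenever $|x-y|\le2^{-j}$.
\item[(M2)] If $\mathcal R$ is a Fourier multiplier whose symbol is 0-homogeneous and smooth away from $0$, then $\|(\mathcal RV)^*\|_p\le C\|V^*\|_p$ for $V\in L^2$.
\item[(M3)] (Calder\'on--Zygmund decomposition.) Let $V\in C_c^\infty$ have mean zero, let $M>0$, and let $O:=\{V^*>M\}$. Take a Whitney cover of $O$ by balls $B(x_i,t_i)$ whose triples lie in $O$ and have bounded overlap. Let $\eta_i\ge0$ be the associated partition of unity, with $\Lip(\eta_i)\le C/t_i$. Put $c_i:=\int\eta_iV/\int\eta_i$ and $\overline V:=V1_{\R^N\setminus O}+\sum_ic_i\eta_i$. Then
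\[
|c_i|\le CM,\qquad|\overline V|\le CM,\qquad\int\overline V=0,\qquad\int\big((V-\overline V)^*\big)^p\le C\int_O(V^*)^p .
\]
\end{itemize}
For $j\ge0$ and $t>0$ we have
\begin{equation}\label{local}
\sup_{B_t}|K_j*V|\le C2^{jN/p}\|V^*\|_{L^p(B_{t+1})},\qquad\int_{B_t}|K_j*V|\le C2^{j/2}\|V^*\|_{L^p(B_{t+1})}.
\end{equation}
The first bound follows by averaging the $p$th power of the last inequality in (M1) over $x$. The second follows from the first and from $|K_j*V|\le C|K_j*V|^{1-p}(V^*)^p$.

\begin{lem}\label{onesided}
Let $\ell\in\cH$ be linear and let $\Theta>0$. There are $\delta_n\to0$ with the following property. Let $V$ be a smooth field with $\int_{B(x,3t)}(V^*)^p\le\Theta^pt^N$, and let $\psi\ge0$ vanish outside $B(x,t)$, with $\Lip(\psi)\le1/t$. Then
\[
\int\psi\,\ell(V)\le\int\psi\,g_n(V)+\delta_nt^N .
\]
\end{lem}

\begin{proof}
By scaling we take $x=0$ and $t=1$. Let $h_n\to\ell$ be as in Definition \ref{defH}, put $\bar h_n:=h_n-\ell$, and fix $J\geq0$. By \eqref{local} we have $[V]_{J,B_2}\le C\Theta2^{-J/2}$, and $|S_JV|\le C_J\Theta$ in $B_1$. Hence \eqref{cut2} gives
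\[
\int\psi\,\bar h_n(V-S_JV)\ge-C|\bar h_n(0)|-C\Theta2^{-J/2}.
\]
Apply $(*)$ to $y\mapsto\sup_{|z|\le C_J\Theta}(\bar h_n(y-z)-\bar h_n(y))$. In $B_1$ we obtain
\[
\bar h_n(V-S_JV)\le g_n(V)-\ell(V)+\eps_n'\langle V\rangle,
\]
where $\eps_n'\to0$ does not depend on $V$. Since $p>1/2$, we have $\int_{B_1}\langle V\rangle\le C(1+\Theta^{1/2})$. Let $n\to\infty$, and then $J\to\infty$.
\end{proof}

The next lemma is the coercivity estimate for compactly supported fields.

\begin{lem}\label{global}
There is $C$ such that, for all $\varphi\in C_c^\infty(B_4;W)$ and $V:=\cB\varphi$,
\[
\|V\|_\star:=\sup_{\lambda>0}\lambda|\{V^*>\lambda\}|^{1/q}\le C\Big(1+\int_{B_4}g(V)\Big).
\]
\end{lem}

\begin{proof}
\underline{Step 1: Normalization}. Let $\chi\in C_c^\infty(B_5)$ equal $1$ on $B_4$. Since $V$ has mean zero, a test function $\phi_t(x-\cdot)$ in the definition of $V^*(x)$ can be replaced by $\chi(\phi_t(x-\cdot)-\phi_t(x))$, where $\phi_t:=t^{-N}\phi(\cdot/t)$. This gives
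\[
V^*(x)\le C|x|^{-N-1}\inf_{B_1}V^*\qquad\text{for }|x|\ge10 .
\]
Hence $\|V\|_\star<\infty$, and $|\{V^*>\lambda\}|\le C+C(\|V\|_\star/\lambda)^{N/(N+1)}$. Since $q>N/(N+1)$, every $\lambda$ with $\lambda^q|\{V^*>\lambda\}|\ge\frac12\|V\|_\star^q$ satisfies $\lambda\ge c\|V\|_\star$. Such a $\lambda$ therefore also satisfies $\lambda|\{V^*>\lambda\}|\ge c\|V\|_\star$.

Suppose that the ratio of the two sides in the lemma tends to infinity along a sequence. Choose such a level $\lambda_n$ for its $n$th term. Then $\lambda_n\to\infty$, and we may assume \eqref{gn}. Divide the $n$th term by $\lambda_n$, call the result $V_n$, and put $\mu_n:=|\{V_n^*>1\}|>0$. Then
\begin{equation}\label{normal}
|\{V_n^*>s\}|\le2s^{-q}\mu_n\ \text{ for all }s>0,\qquad\int_{B_4}g_n(V_n)=o(\mu_n).
\end{equation}
Outside $B_4$ we have $g_n(V_n)=g(0)/\lambda_n$. So the integral of $g_n(V_n)$ over any sets of measure $O(\mu_n)$ is $o(\mu_n)$. Fix $M\ge1$, and let $O_n$ and $\overline V_n$ be given by (M3). By \eqref{normal},
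\begin{equation}\label{tail}
|O_n|\le2\mu_n,\qquad\int_{O_n}(V_n^*)^p\le CM^{p-q}\mu_n .
\end{equation}

\underline{Step 2}: We claim that $\int|\ell(\overline V_n)|=o(\mu_n)$ for every linear $\ell\in\cH$. Since $\overline V_n$ has mean zero, it is enough to estimate the positive part of $\ell(\overline V_n)$. Fix $\delta\in(0,1)$ and $\Theta>0$.

On $\{V_n^*\le\delta\}$, the integral of $|V_n|$ is at most $C\delta^{1-q}\mu_n$, by \eqref{normal} and (M1). The set $\{\delta<V_n^*\le M\}$ has measure $O(\mu_n)$. On it we have $\ell(V_n)\le G(V_n)\le g_n(V_n)+o(1)$ uniformly, so it contributes $o(\mu_n)$.

The set $O_n$ contributes at most $\sum_i(\int\eta_i\ell(V_n))^+$. Consider first the indices with $\int_{B(x_i,3t_i)}(V_n^*)^p\le\Theta^pt_i^N$. By Lemma \ref{onesided}, their sum is at most $\int_{O_n}g_n(V_n)+o(1)|O_n|=o(\mu_n)$. For the other indices, \eqref{tail} gives $\sum t_i^N\le C\Theta^{-p}\mu_n$, and each term is at most $CMt_i^N$. Altogether,
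\[
\limsup_{n\to\infty}\frac1{\mu_n}\int\ell(\overline V_n)^+\le C\delta^{1-q}+CM\Theta^{-p}.
\]
Let $\delta\to0$ and $\Theta\to\infty$.

\underline{Step 3: Conclusion}. Among the linear elements of $\cH$ choose a basis of their span, and let $P$ be the linear map on $W$ with these components. By Lemma \ref{elliptic}, $P$ is injective on the range of $\PP(\xi)$ for every $\xi\ne0$. So the symbol
\[
(\PP P^TP\PP+I-\PP)^{-1}\PP P^T
\]
defines a multiplier $\mathcal R$ as in (M2), and $V=\mathcal RPV$ for every smooth field $V$. Write $V_n=\mathcal RP\overline V_n+\mathcal RP(V_n-\overline V_n)$. By Chebyshev's inequality, (M1)--(M3), Step 2 and \eqref{tail},
\[
\mu_n\le C\int|P\overline V_n|^2+C\int\big((V_n-\overline V_n)^*\big)^p\le o(\mu_n)+CM^{p-q}\mu_n .
\]
Here $C$ does not depend on $M$. This is a contradiction when $M$ is large.
\end{proof}

We now localize this estimate.

\begin{thm}\label{compact}
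Let $\mathcal U$ be a family of integrable fields which is bounded in $\cD'(\R^N)$ and has supports in a fixed compact set. Suppose that $\sup_{U\in\mathcal U}\int_{B_2}g(U)<\infty$. Then there is $C$ such that
\[
\int_{B_1}T_jU\,dx\le C2^{j/2}\qquad\text{for all }U\in\mathcal U\text{ and }j\ge0 .
\]
\end{thm}

\begin{proof}
Since $p<q$, we have $\|V^*\|_{L^p(B_3)}\le C\|V\|_\star$. Hence Lemma \ref{global} and \eqref{local} give
\begin{equation}\label{glob2}
2^{-j/2}\int_{B_2}T_jV\le C\Big(1+\int_{B_4}g(V)\Big),\qquad j\geq0.
\end{equation}
By mollification, this holds whenever $V=\cB\varphi\in L^1$ and $\varphi\in L^1$ has compact support in $B_4$.

By the uniform boundedness principle there is $l'\ge m$ with $|\langle U,\chi\rangle|\le C\|\chi\|_{C^{l'}}$ for all $U\in\mathcal U$ and all Schwartz functions $\chi$. The same bound holds for $S_JU$, uniformly in $J\geq 0$. Also $\|S_JU\|_\infty\le C2^{J(N+l')}$. Fix $U\in\mathcal U$, and set
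\[
\Psi(t):=\sup_{j\ge0}2^{-j/2}\int_{B_t}T_jU\le C\|U\|_1<\infty .
\]
Let $1\le t<t'\le2$, $\kappa:=(t'-t)/3$ and $2^{-J}\le\kappa$. Apply Lemma \ref{cut} with $D=B_{t'}$, and with $\psi$ equal to $1$ on $B_{t+\kappa}$, zero outside $B_{t+2\kappa}$, and $\Lip(\psi)=1/\kappa$. Note that $[U]_{J,D}\le C2^{-J/2}\Psi(t')$. We can choose $s\in(0,1)$ with $\beta(s)\le C\kappa^{-1}2^{-J/2}\Psi(t')$. Since $g$ is Lipschitz,
\[
\int_{B_4}g(V_s)\le C2^{J(N+l')}+C\kappa^{-1}2^{-J/2}\Psi(t').
\]
The remainder $Y:=U-S_JU-V_s$ vanishes in $B_{t+\kappa}$. The bound on $\|\varphi_s\|_1$ gives
\[
|\langle Y,\chi\rangle|\le C\big(1+2^{-J/2}\Psi(t')\big)\|\chi\|_{C^{l'}}.
\]
To compute $K_j^\alpha*Y(x)$ for $x\in B_t$, we may multiply the kernel by a cut-off at scale $\kappa$ which vanishes in $B(x,\kappa/2)$. The product has $C^{l'}$ norm at most $C\kappa^{-N-l'}$, uniformly in $j$. Now use $T_jU\le T_jV_s+T_jS_JU+T_jY$ together with \eqref{glob2}. We obtain
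\[
\Psi(t)\le C\kappa^{-N-l'}2^{-J/2}\Psi(t')+C2^{J(N+l')}.
\]
Take the least admissible $J$ for which the coefficient of $\Psi(t')$ is at most $\frac12$. Then $\Psi(t)\le\frac12\Psi(t')+C(t'-t)^{-\gamma}$, with $C$ and $\gamma$ independent of $U,t,t'$. The standard iteration lemma (\cite{G03}, Lemma 6.1) gives $\Psi(1)\le C$.
\end{proof}

\section{Main Result}

Let $F[v]:=\int_\Om f(x,\nabla^kv)\,dx$ for $v\in W^{k,1}(\Om;\R^d)$. For $u\in BV^k(\Om;\R^d)$ set
\[
\cG[u]:=\int_\Om \cQ_kf(x,\nabla^ku)\,dx+\int_\Om(\cQ_kf)^\infty\Big(x,\frac{dD^k_su}{d|D^k_su|}\Big)\,d|D^k_su| .
\]
For a mode of convergence $\mathcal T$ let
\[
\cF_{\mathcal T}[u]:=\inf\Big\{\liminf_{n\to\infty}F[u_n]:u_n\in W^{k,1}(\Om;\R^d),\ u_n\to u\text{ in }\mathcal T\Big\}.
\]
We write $\cF_s$ when $\mathcal T$ is convergence both in $L^1(\Om)$ and in $B^s_{1,1,\mathrm{loc}}$. We write $\cF_b$ when $\mathcal T$ is convergence in $L^1(\Om)$ with $\sup_n\|u_n\|_{W^{k,1}}<\infty$. No regularity of $\partial\Om$ is assumed.

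\begin{thm}\label{main1}
Let $f$ satisfy (H1) and (H2$'$). Then
\[
\cF_s[u]=\cG[u]\qquad\text{for all }u\in BV^k(\Om;\R^d)\text{ and all }s\in[k-1,k).
\]
If $f$ also satisfies (H4), then $\cF_{W^{k-1,1}}[u]=\cG[u]$.
\end{thm}

\begin{thm}\label{main2}
Let $f$ satisfy (H1), (H2$'$) and (H3). Then
\[
\cF_{\cD'}[u]=\cF_{L^1}[u]=\cF_{W^{k-1,1}}[u]=\cG[u]\qquad\text{for all }u\in BV^k(\Om;\R^d).
\]
\end{thm}

Both theorems follow from the upper and lower bounds below.

\begin{thm}\label{upper}
Assume (H1) and (H2$'$), and let $u\in BV^k(\Om;\R^d)$. There are $u_n\in W^{k,1}(\Om;\R^d)$ with $\limsup_nF[u_n]\le\cG[u]$ which converge to $u$ in $W^{k-1,1}(\Om)$ and in $B^s_{1,1,\mathrm{loc}}$ for all $s<k$.
\end{thm}

\begin{proof}
Write $g:=\cQ_kf$, and let $L$ be its Lipschitz constant in $H$. The convergence in the statement is metrizable. It holds for every sequence which converges in $W^{k-1,1}$ and is bounded in $W^{k,1}$. So a diagonal argument reduces the proof to two steps.

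\underline{Step 1}: We find smooth $v_n\to u$ with $\limsup_n\cG[v_n]\le\cG[u]$. Let $\{\zeta_i\}_{i\geq1}\subset C_c^\infty(\Om;[0,1])$ be a locally finite partition of unity. Write $D^k(\zeta_iu)=\zeta_iD^k_su+G_i$, where $G_i\in L^1$ and $\sum_iG_i=\nabla^ku$. Choose nonnegative mollifiers $\phi_{i,n}$ of radius less than $1/n$, so small that the mollified supports are compact and locally finite in $\Om$ and
\[
\|\phi_{i,n}*(\zeta_iu)-\zeta_iu\|_{W^{k-1,1}}+\|\phi_{i,n}*G_i-G_i\|_1\le2^{-i}/n .
\]
Set $v_n:=\sum_i\phi_{i,n}*(\zeta_iu)$ and $H_n:=\sum_i\phi_{i,n}*(\zeta_iD_s^ku)$. Then $v_n\to u$ in $W^{k-1,1}$, and $\nabla^kv_n-\nabla^ku-H_n\to0$ in $L^1$. Also $H_n\to D_s^ku$ weakly-$*$ and $\|H_n\|_1\le|D^k_su|(\Om)$, so the masses converge. By \eqref{mono},
\[
g(x,A+H)\le g(x,A)+\gamma(x,H),\qquad\gamma(x,H):=g^\infty(x,H)+2L\dist(H,\Lambda).
\]
The function $\gamma$ is continuous, positively 1-homogeneous in $H$, and at most $C|H|$. By Reshetnyak's continuity theorem (\cite{AFP00}, Theorem 2.39), $\int\gamma(x,H_n)\,dx$ converges to $\int\gamma(x,dD_s^ku/d|D_s^ku|)\,d|D_s^ku|$. This is the singular term of $\cG[u]$, because the polar lies in $\Lambda$.

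\underline{Step 2}: For smooth $v\in W^{k,1}$ and $\eps>0$, we find $v_n\to v$ with $\limsup_nF[v_n]\le\cG[v]+\eps(1+|\Om|)$. For each $x\in\Om$ there is $\varphi_x\in C_c^\infty(Q;\R^d)$ such that
\[
\int_Qf\big(x',\nabla^kv(x')+\nabla^k\varphi_x(y)\big)\,dy<g(x',\nabla^kv(x'))+\eps
\]
for $x'=x$. By continuity the same holds for all $x'$ near $x$. Vitali's theorem gives finitely many disjoint cubes $x_i+r_iQ\Subset\Om$ on which this inequality holds with $\varphi_{x_i}$, and outside which $f(x,\nabla^kv)$ has integral less than $\eps$. Extend $\varphi_{x_i}$ periodically. On the $i$th cube add to $v$ the function $(r_i/n)^k\varphi_{x_i}(n(x-x_i)/r_i)$, with $n$ odd. The resulting sequence is bounded in $W^{k,1}$ and converges to $v$ in $W^{k-1,1}$. The Riemann--Lebesgue lemma gives the bound on its energy.
\end{proof}

\begin{thm}\label{lower}
Assume (H1) and (H2$'$). Let $u\in BV^k(\Om;\R^d)$ and $u_n\in W^{k,1}(\Om;\R^d)$. Then $\liminf_nF[u_n]\ge\cG[u]$ in each of the following cases:
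\begin{itemize}
\item[(i)] $u_n\to u$ in $B^{k-1}_{1,1,\mathrm{loc}}$;
\item[(ii)] $u_n\to u$ in $\cD'(\Om)$, and (H3) holds;
\item[(iii)] $u_n\to u$ in $W^{k-1,1}_{\mathrm{loc}}$, and (H4) holds.
\end{itemize}
\end{thm}

\begin{proof}
Passing to a subsequence, we may assume that $F[u_n]$ has a finite limit and that $f(x,\nabla^ku_n)\Ln$ converges weakly-$*$ in $\Om$ to a measure $\tau$. Put $\sigma:=|D^k_su|$. Since $\lim_nF[u_n]\ge\tau(\Om)$, it is enough to prove
\begin{equation}\label{dens}
\frac{d\tau}{d\Ln}\ge\cQ_kf(\cdot,\nabla^ku)\quad\Ln\text{-a.e.},\qquad\frac{d\tau}{d\sigma}\ge(\cQ_kf)^\infty\Big(\cdot,\frac{dD^k_su}{d\sigma}\Big)\quad\sigma\text{-a.e.}
\end{equation}
Fix $x_0\in\Om$, and translate so that $x_0=0$. From now on constants may depend on $x_0$. Let $g:=\cQ_kf(x_0,\cdot)$, with Lipschitz constant $L$. In case (ii) take $Z$ as in Section 3, and otherwise take $Z=\{0\}$. Choose $r_0=2^{-j_0}\le1$ and $\zeta\in C_c^\infty(\Om)$ with $\zeta=1$ on $B_{2r_0}$. The fields
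\[
U_n:=\Pi\nabla^k(\zeta u_n)\qquad\text{converge in distributions to}\qquad U:=\Pi D^k(\zeta u).
\]
Hence $S_jU_n\to S_jU$ and $T_jU_n\to T_jU$ locally uniformly for each $j$. In $B_{2r_0}$, (H2$'$) gives
\begin{equation}\label{freeze}
g(U_n)\le\big(1+\omega(|x|)\big)f(x,\nabla^ku_n)+\omega(|x|).
\end{equation}

\underline{Step 1}: Let $J\ge j_0$, and let $\psi$ and $D\subset B_{r_0}$ be as in Lemma \ref{cut}, with $\psi$ smooth. We claim that, for every $A\in X$,
\begin{equation}\label{key}
\liminf_{n\to\infty}\int\psi\,g(A+U_n-S_JU_n)\,dx\ge g(A)\int\psi\,dx-C\Lip(\psi)[U]_{J,D}.
\end{equation}
In cases (i) and (ii) this follows from \eqref{cut2} once we know that $[U_n]_{J,D}\to[U]_{J,D}$. In case (i) we have $[U_n-U]_{J,D}\le C\|\zeta(u_n-u)\|_{B^{k-1}_{1,1}}\to0$. In case (ii), \eqref{freeze} allows us to apply Theorem \ref{compact} to the fields $U_n(r_0\,\cdot)$. It gives $\int_DT_jU_n\le C2^{j/2}$ for $j\geq j_0$, and we use dominated convergence in $j$.

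In case (iii) let $v_n$ be mollifications of $\zeta u$ at scale $1/n$, and put $U_n':=\nabla^kv_n$. Then $U_n'$ is bounded in $L^1$, $[U_n']_{J,D}\to[U]_{J,D}$, and $z_n:=\zeta u_n-v_n\to0$ in $W^{k-1,1}$. Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $\kappa>0$ put $\eta_s:=\chi((\psi-s)/\kappa)$. Apply Lemma \ref{jensen} to $V_s+\nabla^k(\eta_sz_n)$, where $V_s$ is given by Lemma \ref{cut} for $U_n'$. Outside $E_s$ this field equals $V_s$. In $E_s$ it equals
\[
\eta_sU_n+(1-\eta_s)U_n'-S_JU_n,
\]
up to an error which tends to $0$ in $L^1(E_s)$, uniformly in $s$. In $E_{s+\kappa}$ we have $\eta_s=1$. In $E_s\setminus E_{s+\kappa}$, (H4) bounds the value of $g$ at $A$ plus this expression by $C(1+g(U_n)+|A|+|U_n'|+|S_JU_n|)$. The last function is bounded in $L^1(D)$, and each point lies in $E_s\setminus E_{s+\kappa}$ only for $s$ in an interval of length $\kappa$. Integrate in $s$, and use \eqref{cut1} and $g\ge0$. Letting $n\to\infty$ and then $\kappa\to0$ gives \eqref{key}.

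\underline{Step 2: Choice of points and radii}. Let $\nu:=\Ln+|D^ku|$ on $\R^N$, where $|D^ku|$ is extended by zero. By the Besicovitch differentiation theorem, it is enough to consider two kinds of points $x_0$.
\begin{itemize}
\item \emph{Regular points.} We set $A:=\nabla^ku(x_0)$ and $R:=0$. As $t\to0$, we have $\nu(B_t)=O(t^N)$ and $\tau(B_t)/|B_t|\to\frac{d\tau}{d\Ln}(x_0)<\infty$.
\item \emph{Singular points.} We set $A:=0$ and $R:=\frac{dD_s^ku}{d\sigma}(x_0)\in\Lambda$. As $t\to0$, we have $t^N=o(\nu(B_t))$ and $\tau(B_t)/\nu(B_t)\to\frac{d\tau}{d\sigma}(x_0)<\infty$.
\end{itemize}
In both cases we may also assume that $e:=U-\Pi(A\Ln+R\nu)$ satisfies $|e|(B_t)=o(\nu(B_t))$ as $t\to0$. Since $U$ is a finite measure which equals $\Pi D^ku$ near $x_0$, we have $(|U|+|e|)(B_t)\le C\nu(B_t)$ for all $t>0$.

The function $t^{-N-1}\nu(B_t)$ tends to infinity as $t\to0$, and it is bounded on each interval $[\eps,\infty)$. Choosing near-maximizers on these intervals, we obtain a sequence of radii $r\to0$ with
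\[
\nu(B_{tr})\le2t^{N+1}\nu(B_r)\qquad\text{for all }t\ge1.
\]
All limits in $r$ are taken along this sequence. Let $\theta(y):=(1+|y|/r)^{-N-2}$. Summation over dyadic annuli gives
\begin{equation}\label{theta}
\int\theta\,d\nu+\int\theta\,d|U|\le C\nu(B_r),\qquad\int\theta\,d|e|=o(\nu(B_r)).
\end{equation}

\underline{Step 3: Blow-up}. Let $\psi$ be smooth, radial and nonincreasing, with $\psi=1$ on $B_r$, $\psi=0$ outside $B_{2r}$, and $\Lip(\psi)\le2/r$. Fix $\delta\in(0,1)$, and choose $J$ with $\delta r/2<2^{-J}\le\delta r$. For a Schwartz function $K$ and $j\ge J$ we have
\[
\int_{B_{3r}}|K_j(x-y)|\,dx\le C\theta(y),\qquad|S_J\psi-\psi|\le C\delta\,\theta,\qquad\sup_{x\in B_{2r}}|\Phi_J(x-y)|\le C_\delta r^{-N}\theta(y).
\]
Put $\rho:=S_J\nu$ and $M:=\sup_{B_{2r}}|\rho|+r^{-N}\nu(B_r)$. These estimates and \eqref{theta} give
\begin{equation}\label{errors}
\begin{aligned}
\Lip(\psi)[U]_{J,B_{3r}}&\le C\delta\nu(B_r),&\qquad\int_{B_{2r}}|S_Je|&=o(\nu(B_r)),\\
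\Big|\int\psi\rho\,dx-\int\psi\,d\nu\Big|&\le C\delta\nu(B_r),&\qquad Mr^N&\le C_\delta\nu(B_r).
\end{aligned}
\end{equation}
In $B_{2r}$ we have $M-\rho\ge0$. Hence \eqref{mono} and $Z$-invariance yield
\begin{align*}
g(U_n)&\ge g\big(U_n+(M-\rho)R\big)-(M-\rho)g^\infty(R)\\
&\ge g(A+MR+U_n-S_JU_n)-(M-\rho)g^\infty(R)-L\big|S_JU_n-\Pi(A+\rho R)\big| .
\end{align*}
As $n\to\infty$, the expression inside the last absolute value converges to $S_Je$, uniformly in $B_{2r}$. Multiply by $\psi$ and integrate. Use \eqref{freeze}, \eqref{errors}, and \eqref{key} with $A+MR$ in place of $A$. We obtain
\begin{align*}
\big(1+\omega(2r)\big)\int\psi\,d\tau\ge{}&\big(g(A+MR)-Mg^\infty(R)\big)\int\psi\,dx\\
&+g^\infty(R)\int\psi\,d\nu-\big(C\delta+o(1)\big)\nu(B_r).
\end{align*}
The superlevel sets of $\psi$ are balls centered at $x_0$. So ratios of integrals of $\psi$ have the same limits as the corresponding ratios of measures of balls.

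At a regular point $R=0$. We divide by $\int\psi\,dx$ and obtain $\frac{d\tau}{d\Ln}(x_0)\ge g(A)-C\delta$. At a singular point $M\to\infty$, so the first term on the right is $o(M)r^N=o(\nu(B_r))$. We divide by $\int\psi\,d\nu\ge\nu(B_r)$ and obtain $\frac{d\tau}{d\sigma}(x_0)\ge g^\infty(R)-C\delta$. Letting $\delta\to0$ proves \eqref{dens}.
\end{proof}

We can now compute the relaxation along bounded sequences.

\begin{cor}\label{bounded}
Let $f$ satisfy (H1) and (H2), and put $f_b:=\inf_{\eps>0}\big(\cQ_k(f+\eps|\cdot|)\big)^\infty$. Then, for all $u\in BV^k(\Om;\R^d)$,
\[
\cF_b[u]=\int_\Om\cQ_kf(x,\nabla^ku)\,dx+\int_\Om f_b\Big(x,\frac{dD^k_su}{d|D^k_su|}\Big)\,d|D^k_su| .
\]
If $f\ge c|H|-C$ with $c>0$, or if $f$ is quasiconvex, then $f_b=(\cQ_kf)^\infty$.
\end{cor}

\begin{proof}
The integrand $f_\eps:=f+\eps|\cdot|$ satisfies (H1) and (H2$'$). Let $\cG_\eps$ be the corresponding functional. The sequence given by Theorem \ref{upper} for $f_\eps$ is bounded in $W^{k,1}$, so $\cF_b\le\cG_\eps$. Conversely, if $\{u_n\}$ is admissible for $\cF_b[u]$, then Theorem \ref{lower}(i) gives
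\[
\liminf_{n\to\infty}F[u_n]\ge\cG_\eps[u]-\eps\sup_n\|\nabla^ku_n\|_1 .
\]
Thus $\cF_b=\inf_\eps\cG_\eps$. Interchanging two infima shows that $\cQ_kf_\eps\downarrow\cQ_kf$, and dominated convergence gives the formula. For the last assertion, use $f_\eps\le f+(\eps/c)(f+C)$ in the first case and $\cQ_kf_\eps=f_\eps$ in the second.
\end{proof}

\section{Counterexamples}

In this section $\Om=Q$. We first show that the exponent $k-1$ in Theorem \ref{main1} is optimal, and that the rank condition in (H3)(c) cannot be dropped when $N\ge3$.

\begin{thm}\label{nonlocal}
Let $N\ge3$ and $d\ge2$. There is a Lipschitz integrand $f=f(H)\ge0$, satisfying (H4) and such that $\lim_{t\to\infty}\cQ_kf(tH)/t$ exists for all $H$, with the following property. Let $\cF$ be $\cF_{\cD'}$, $\cF_{L^1}$, or $\cF_s$ with $s<k-1$. Then $\cF[0]<\cG[0]$. Moreover, there is no Carath\'eodory function $h\ge0$ with $\cF[u]=\int_Qh(x,\nabla^ku)\,dx$ for all polynomials $u$.
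\end{thm}

\begin{proof}
Write $z:=x_1+ix_2$ and $\nabla':=(\partial_1,\partial_2)$. Regard the first two components of $u$ as a complex function, and identify conformal $2\times2$ matrices with complex numbers. Define a linear map $\Gamma:X\to\R^{2\times2}$ and the integrand by
\[
\Gamma(\nabla^ku):=\nabla'\partial_N^{k-1}(u^1,u^2),\qquad f(H):=\dist(\Gamma H,SO(2)).
\]
Both $f$ and $\cQ_kf$ lie between $|\Gamma H|-\sqrt2$ and $|\Gamma H|+\sqrt2$. This gives (H4) and the existence of the limit.

\underline{Step 1}: We recall the classical rigidity of $SO(2)$. Let $Q':=(-\frac12,\frac12)^2$, and let $v_n\in W^{1,1}(Q';\R^2)$ have mean zero, with $\int_{Q'}\dist(\nabla'v_n,SO(2))\to0$. The gradients are equi-integrable, so a subsequence converges weakly in $W^{1,1}$ to some $v$. Since $\bar\partial v_n\to0$ in $L^1$, $v$ is holomorphic. The weak type $(1,1)$ estimate for the Beurling transform, applied to cut-offs of $v_n-v$, gives $\nabla'v_n\to\nabla'v$ in measure, and hence in $L^1$. Thus $|v'|=1$, and $\nabla'v$ is a constant rotation.

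This has two consequences. First, $\int_{Q'}\dist(\nabla'v,SO(2))\ge c>0$ for all $v\in C_c^\infty(Q';\R^2)$. Integration over the slices parallel to $Q'$ then gives $\cG[0]=\cQ_kf(0)\ge c$. Second, for every $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{rigid}
\int_{Q'}\Big|\nabla'v-\int_{Q'}\nabla'v\Big|\le\eps+C_\eps\int_{Q'}\dist(\nabla'v,SO(2))\qquad\text{for all }v\in W^{1,1}(Q';\R^2).
\end{equation}

\underline{Step 2}: Let $u$ be a polynomial with constant $\nabla^ku=H$, where $\Gamma H$ is a complex number of modulus at most $1$. Choose $a\in\mathbb C$ with $|\Gamma H\pm a|=1$. Take smooth real functions $\chi_n\to0$, bounded in $W^{k-1,\infty}(\R)$, such that $\chi_n^{(k-1)}\in\{-1,1\}$ outside a subset of $(-\frac12,\frac12)$ of vanishing measure. Then $u_n:=u+a\chi_n(x_N)z$ converges to $u$ uniformly and in $B^s_{1,1,\mathrm{loc}}$ for all $s<k-1$, and $F[u_n]\to0$. Thus $\cF[u]=0$. In particular $\cF[0]=0<\cG[0]$.

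\underline{Step 3}: Suppose that $h$ exists. By Step 2 and separability, for almost every $x$ we have $h(x,H)=0$ for all $H$ as in Step 2. For $u:=x_N^{k-1}z^2/(2(k-1)!)$ we have $\Gamma\nabla^ku=z$, and $|z|<1$ in $Q$. Hence $\cF[u]=0$. Integrating \eqref{rigid} over the slices shows that, if $F[w]$ is small, then $\Gamma\nabla^kw$ is close in $L^1(Q)$ to a function independent of $(x_1,x_2)$. Testing with $\partial_1\chi$ for $\chi\in C_c^\infty(Q)$, we conclude that $\partial_1\Gamma\nabla^ku=0$. This is false.
\end{proof}

\begin{rem}
The $L^1$ formula also fails for scalar functions. If $k\ge3$ and $N\ge3$, put $\Gamma(\nabla^ku):=\nabla'(\partial_1-i\partial_2)\partial_N^{k-2}u$ and define $f$ as above. Then $\cG[0]>0$ by Step 1. The functions $u_n:=\operatorname{Re}\big((in)^{2-k}e^{inx_N}z^2/2\big)$ tend to $0$ uniformly and have zero energy.

Now let $k=2$ and $N\ge5$. M\"uller \cite{M00} found a quasiconvex $h:\R^{2\times3}\to\R$, in the first order sense, such that $A\mapsto h(A^T)$ is not quasiconvex. Take $A\in\R^{3\times2}$ and a smooth periodic $\varphi:\R^2\to\R^3$ which violate Jensen's inequality for the latter function. By Theorem A of \cite{CKK26}, $h$ can be changed outside any given ball so that it remains quasiconvex and equals $c_1|\cdot|+c_2$, with $c_1>0$, near infinity. After adding a constant we may assume that $h\geq0$. Write $x':=(x_1,x_2)$ and $y:=(x_3,x_4,x_5)$, and put $f(\nabla^2u):=h(\nabla_y(\nabla'u))$. Integration in $y$ shows that $f$ is 2-quasiconvex. Lower semicontinuity fails along the uniformly convergent sequence $u_n:=y\cdot(Ax'+\varphi(nx')/n)$.
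\end{rem}

\begin{ex}\label{exbounded}
The functionals $\cF_b$ and $\cG$ can differ. Let $N=k=2$, $d=1$ and
\[
f(H):=\Big(|\operatorname{tr}H|-\frac{|H|}{\log(e+|H|)}\Big)^+ .
\]
We estimate the envelope with a staircase laminate, as in \cite{CFM05}. The function $\gamma(s,t):=\cQ_2f(\operatorname{diag}(s,t))$ is separately convex, and $0\le\gamma(s,t)\le|s+t|$. For $t>0$ put $\eps(t):=1/\log(e+t)$. Then $\gamma(t,-(1-\eps(t))t)=0$ and $\gamma(-2t,2t)=0$. Hence
\[
\gamma(t,t)\le\frac{2-\eps(t)}{3-\eps(t)}\,\gamma(t,2t),\qquad\gamma(t,2t)\le\frac34\gamma(2t,2t),
\]
and therefore
\[
\frac{\gamma(t,t)}{t}\le\Big(1-\frac{\eps(t)}6\Big)\frac{\gamma(2t,2t)}{2t}.
\]
Since $\sum_j\eps(2^jt)=\infty$, iteration gives $\gamma(t,t)=0$. It follows that $\gamma(t,0)\le\frac12(\gamma(t,t)+\gamma(t,-t))=0$. Thus $\cG[u]=0$ for $u(x):=x_1^+$.

On the other hand, $f(H)\ge|\operatorname{tr}H|-\delta|H|-C_\delta$ for every $\delta>0$. Let $u_n\to u$ in $L^1$, with $\|\nabla^2u_n\|_1\le M$. Integration over $\{|x_1|<r\}$ gives $\liminf_nF[u_n]\ge1-\delta M-2rC_\delta$. Letting $r\to0$ and then $\delta\to0$ shows that $\cF_b[u]\ge1$.

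The upper bound in \cite{H18} uses the lower semicontinuity of $\cF_b$. This is the step which fails here, because a diagonal sequence need not remain bounded in $W^{2,1}$.
\end{ex}

\begin{ex}\label{exH2}
Hypothesis (H2$'$) cannot be replaced by (H2) in Theorems \ref{main1} and \ref{main2}, even for convex $f$. The phenomenon is classical at first order; see \cite{DM80}. Let $k=d=2$. Let $w$ be a Weierstrass function which is H\"older continuous of exponent $\frac12$ and has oscillation at least $c|I|^{1/2}$ on every interval $I$ with $|I|\le1$. Put
\[
f(x,\nabla^2u):=|\partial_1^2u^1+w(x_1)\partial_1^2u^2|,\qquad u:=(x_1^2/2,0).
\]
Divide $(-\frac12,\frac12)$ into intervals $I$ of length $1/n$. Each contains two intervals of length $c/n$ between which $w$ differs by at least $cn^{-1/2}$. So there is a function $\theta_n$ with $|\theta_n|\le Cn^{1/2}$, $\int_I\theta_n=0$ and $\int_I\theta_nw=-|I|$ for every $I$. Let $u_n=u_n(x_1)$ solve $u_n''=\theta_n\,(-w,1)$, with the same Cauchy data as $u$ at $-\frac12$. Then $|u_n'-u'|\le Cn^{-1/2}$ and $|u_n''|\le Cn^{1/2}$. Hence $u_n\to u$ in $C^{1,\alpha}$ for $\alpha<\frac12$, and so in $B^1_{1,1,\mathrm{loc}}$. However, $F[u_n]=0$ and $\cG[u]=1$.
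\end{ex}

\end{document}
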